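\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\proof}{\noindent{\sc Proof : }}
\newcommand{\qed}{{\sc Q.e.d.}\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Convex Projective Manifolds and\\ Groups which are not CAT(0)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This article shows that a group can act properly and cocompactly on a convex subset of a Hilbert geometry, and yet on no CAT(0) space. As an application, we obtain compact convex projective manifolds with boundary which do not have the homotopy type of a compact nonpositively curved space.

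Let us first fix the terminology. An open subset $\Omega$ of a real projective space $\PP(V)$ is {\em properly convex} if it is convex and bounded in some affine chart. It carries the {\em Hilbert metric}, which is invariant under the projective maps preserving $\Omega$. Following Danciger, Gu\'eritaud and Kassel \cite{DGK1}, an infinite discrete subgroup of $PGL(V)$ is {\em naively convex cocompact} if it preserves such a set $\Omega$ and acts cocompactly on a nonempty closed convex subset $\cC$ of $\Omega$. A group is {\em CAT(0)} if it acts properly and cocompactly by isometries on a proper CAT(0) space.

The Hilbert metric itself is almost never nonpositively curved \cite{KS}.

\begin{theorem}{\sc [Kelly--Straus]}
The Hilbert metric of $\Omega$ is CAT(0) if and only if $\Omega$ is an ellipsoid.
\end{theorem}

Nevertheless, a large part of the theory of CAT(0) groups has been carried over to Hilbert geometry. Naively convex cocompact groups satisfy a flat torus theorem, due to Islam and Zimmer \cite{IZ}, and a weak form of rank rigidity, due to Dru\c tu, Spriano and Zbinden \cite{DSZ}. For groups acting cocompactly on $\Omega$, see also \cite{Zi} and \cite{IW}. Many examples have been built, for instance in \cite{Be}, \cite{BV}, \cite{DGKLM} and \cite{DGK2}. To our knowledge, none of them has been shown not to be CAT(0), and it was unknown whether all naively convex cocompact groups are CAT(0) groups. The symmetric space of $PGL(V)$ does not decide this question: in higher rank, a Zariski dense discrete group acting cocompactly on a convex subset of it is a lattice \cite{KL}, \cite{Q}.

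\subparagraph{A group which is not CAT(0).}
We answer the question in the negative.

\begin{theorem}\label{intro:A}
Let $p\geq 37$ be a prime. There exists a strongly irreducible, naively convex cocompact subgroup $\Gamma$ of $PGL(3p,\RR)$ such that no subgroup of finite index of $\Gamma$ is CAT(0).
\end{theorem}

This statement puts together Theorems \ref{theo:cocompact} and \ref{theo:cat}. By Selberg's lemma, $\Gamma$ has a torsion free subgroup of finite index. By irreducibility, $\cC$ has nonempty interior. Taking the quotient of $\cC$ for $p=37$, we obtain

\begin{coro}
There exists a compact properly convex projective manifold of dimension $110$, with convex boundary, no finite cover of which is homotopy equivalent to a compact locally CAT(0) length space.
\end{coro}

We stress that the theorem is about naive convex cocompactness. It does not decide the same question for the smaller class of {\em convex cocompact} groups of \cite{DGK1}, for which the closure of $\cC$ must contain the accumulation points of all orbits in $\Omega$. In particular it does not decide it for closed convex projective manifolds.

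\subparagraph{Infinitely many reflections.}
The group $\Gamma$ is defined in Section \ref{sec:group}. It is generated by a diagonal group $\Lambda\simeq\ZZ^{p-1}$ and by $2p$ reflections, and is the semidirect product of $\Lambda$ with an infinitely generated Coxeter group. In Section \ref{sec:convex} we construct $\Omega$ and $\cC$ by the methods of Tits and Vinberg \cite{Vi}. As in the study of the imaginary cone \cite[Ch.~5]{Ka}, and in the work of Danciger, Gu\'eritaud, Kassel, Lee and Marquis \cite{DGKLM}, the point is to understand how the fundamental chamber meets the cone spanned by the roots. Finitely many reflections would not suffice, since finitely generated Coxeter groups are CAT(0) \cite{Mo}.

\subparagraph{Hexagons.}
The conjugates of $\Lambda$ form cycles of six flats, in which consecutive flats share a direction. In Section \ref{sec:hex} we show that, in a cocompact action on a CAT(0) space, such a cycle cannot be too short. On the other hand, our cycles are indexed by quadratic residues, in such a way that they are too short on average, whatever the Euclidean metrics on the flats may be.

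Comparing the metrics on different flats is a classical source of obstructions, see Gersten \cite{Ge} and Leeb \cite{Le}. Our hexagons are relatives of the short spindles of Brady and McCammond \cite{BM}, which obstruct one particular metric. An Artin group and a hyperbolic group which are not CAT(0) have recently been constructed in \cite{OA1} and \cite{OA2}. We do not use these results.

\subparagraph{Appendix.}
The Appendix contains the short classical proof of the lemma of Tits and Vinberg, in the form in which we need it.

\tableofcontents

\section{A diagonal group and reflections}\label{sec:group}

\subsection{Quadratic residues}

Let $p\geq 37$ be a prime and let $k=(p+1)/2$, so that $k\geq 19$. Let $I=\ZZ/p\ZZ$ and let $\chi$ be the Legendre symbol, with $\chi(0)=0$. We shall use the classical identities
\begin{equation}\label{jacob}
\sum_{c\in I}\chi(c)=0,\qquad
\sum_{c\in I}\chi(i-c)\chi(j-c)=
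\begin{cases}p-1&\hbox{if } i=j,\\ -1&\hbox{if } i\neq j.\end{cases}
\end{equation}
A {\em type} is an element of $S=I\times\{1,-1\}$. For a type $s=(c,\e)$, we put
$$
A_s=\{i\in I\mid \chi(i-c)=\e\},\qquad E_s=I\setminus A_s,
$$
and we call $\bar s=(c,-\e)$ the {\em opposite} type. Each set $E_s$ has $k$ elements, and each element of $I$ belongs to $E_s$ for exactly $2k$ types.

\begin{proposition}\label{inter}
For $s=(c,\e)$, we have $E_s\cap E_{\bar s}=\{c\}$ and $E_s\cup E_{\bar s}=I$. If $t$ is different from $s$ and $\bar s$, then
$$
8\leq |E_s\cap E_t|<k.
$$
\end{proposition}

\proof The first assertion follows from the definition. Let $t=(c',\e')$ with $c'\neq c$. The number of elements of $E_s\cap E_t$ other than $c$ and $c'$ is
$$
\frac14\sum_{i\neq c,c'}\big(1-\e\chi(i-c)\big)\big(1-\e'\chi(i-c')\big).
$$
By (\ref{jacob}), the sum equals $p-2$ plus three terms of modulus $1$. Hence $|E_s\cap E_t|$ lies between $(p-5)/4$ and $(p+1)/4+2$. \qed

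\subsection{The generators}

\subsubsection{The diagonal group}

Let $\Lambda$ be the quotient of $\ZZ^I$ by the constant vectors. Let $\Lambda_s$ be the subgroup of classes of vectors which are constant on $E_s$. By Proposition \ref{inter},
\begin{equation}\label{trivial}
\Lambda_s\cap\Lambda_{\bar s}=\{0\}.
\end{equation}
For $x$ in $\ZZ^I$ and a nonempty subset $E$ of $I$, we write $x_E$ for the mean of $x$ over $E$.

Let $V$ be the vector space of dimension $3p$ with basis $(e_i)_{i\in I}$, $(m_s)_{s\in S}$, and let $e_i^*$, $m_s^*$ be the dual basis. Put $\la=(2k+4)^k$. We define a representation $\delta$ of $\Lambda$ by
$$
\delta(x)e_i=\la^{x_i-x_I}e_i,\qquad \delta(x)m_s=\la^{x_{E_s}-x_I}m_s.
$$
Since every $i$ belongs to the same number of sets $E_s$, we have $\det\delta(x)=1$. Since the sets $E_s$ are distinct and are not singletons, the $3p$ characters of $\Lambda$ appearing here are distinct.

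\subsubsection{Walls}

A {\em wall of type $s$} is a pair $r=(s,x)$, with $x\in\Lambda/\Lambda_s$. Let $\cR$ be the set of all walls. The group $\Lambda$ acts on $\cR$ by $y+(s,x)=(s,y+x)$. We identify $s$ with the wall $(s,0)$.

For $r=(s,x)$ and $i\in E_s$, the number $\theta^r_i=\la^{x_i-x_{E_s}}$ is well defined. We put
$$
b_r=m_s+\sum_{i\in E_s}\theta^r_i\,e_i,\qquad
\phi_r=\sum_{i\in E_s}\frac{e_i^*}{\theta^r_i},\qquad
\alpha_r=(k+2)\,m_s^*-\phi_r.
$$
Then $\alpha_r(b_r)=2$, so that
$$
\sigma_r(v)=v-\alpha_r(v)\,b_r
$$
is a reflection. With $\mu=\la^{y_{E_s}-y_I}$, we have
$$
\delta(y)b_r=\mu\, b_{y+r},\qquad \alpha_r\circ\delta(y)^{-1}=\mu^{-1}\alpha_{y+r}.
$$
Therefore
\begin{equation}\label{conj}
\delta(y)\,\sigma_r\,\delta(y)^{-1}=\sigma_{y+r}.
\end{equation}
In particular $\sigma_s$ commutes with $\delta(\Lambda_s)$.

\begin{proposition}\label{cartan}
Let $r$ and $r'$ be distinct walls. Then
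$$
\alpha_r(b_{r'})\leq-\frac12\,\phi_r(b_{r'})<0.
$$
The product $\alpha_r(b_{r'})\alpha_{r'}(b_r)$ equals $1$ if $r$ and $r'$ have opposite types, and is greater than $4$ otherwise.
\end{proposition}

\proof Write $r=(s,x)$ and $r'=(t,x')$. We have
$$
\phi_r(b_{r'})=\sum_{i\in E_s\cap E_t}\frac{\theta^{r'}_i}{\theta^r_i}>0.
$$
If $s\neq t$, then $\alpha_r(b_{r'})=-\phi_r(b_{r'})$. For $t=\bar s$ the sum has a single term, and the product equals $1$. For the other types $t\neq s$, the product is at least $|E_s\cap E_t|^2\geq 64$ by the Cauchy--Schwarz inequality.

If $s=t$, the integer vector $y=x'-x$ is not constant on $E_s$. Thus $y_i-y_{E_s}\geq 1/k$ for some $i$ in $E_s$, and $\phi_r(b_{r'})\geq\la^{1/k}=2k+4$. It follows that
$$
\alpha_r(b_{r'})=k+2-\phi_r(b_{r'})\leq-\frac12\,\phi_r(b_{r'})\leq-(k+2).
$$
The same holds with $r$ and $r'$ exchanged. \qed

\subsection{The group}

Let $W$ be the Coxeter group generated by $\cR$, with the relations $r^2=1$ for all $r$, and $(rr')^3=1$ whenever $r$ and $r'$ have opposite types. We denote by $\ell$ its length function. The action of $\Lambda$ on $\cR$ preserves types, and we define
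$$
\Gamma=W\rtimes\Lambda.
$$
This group is finitely generated, by $S$ and by generators of $\Lambda$.

If $r$ and $r'$ have opposite types, $V$ is the direct sum of $\ker\alpha_r\cap\ker\alpha_{r'}$ and of the plane spanned by $b_r$ and $b_{r'}$. On this plane $\sigma_r\sigma_{r'}$ has determinant $1$ and trace $-1$. Hence $(\sigma_r\sigma_{r'})^3=1$. Together with (\ref{conj}), this shows that $r\mapsto\sigma_r$ and $x\mapsto\delta(x)$ define a linear action of $\Gamma$ on $V$, by maps of determinant $\pm1$.

The {\em chamber} is the $\Lambda$-invariant closed convex cone
$$
P=\{v\in V\mid \alpha_r(v)\leq0\ \hbox{ for all } r\in\cR\}.
$$
Proposition \ref{cartan} has the following consequence, which is proved in the Appendix.

\begin{lemma}{\sc [Tits--Vinberg]}\label{tits}
Let $w\in W$ and $r\in\cR$ satisfy $\ell(rw)>\ell(w)$. Then $\alpha_r(wv)\leq0$ for all $v$ in $P$.
\end{lemma}

Since $rwv=wv-\alpha_r(wv)b_r$, an induction on the length gives
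\begin{equation}\label{above}
\forall\, v\in P,\ \forall\, w\in W,\qquad wv\in v+\sum_{r\in\cR}\RR_{\geq0}\,b_r.
\end{equation}

\section{Convex sets}\label{sec:convex}

The goal of this section is the first half of Theorem \ref{intro:A}.

\begin{theorem}\label{theo:cocompact}
The action of $\Gamma$ on $\PP(V)$ is faithful. Its image is discrete, naively convex cocompact and strongly irreducible.
\end{theorem}

We write $[v]$ for the image in $\PP(V)$ of a nonzero vector $v$, and we put
$$
v_0=\sum_{i\in I}e_i,\qquad V_+=\{v\in V\mid e_i^*(v)>0\ \hbox{ for all } i\in I\}.
$$
When $r$ leaves the finite subsets of $\cR$, the largest of the numbers $1/\theta_i^r$ tends to infinity. Thus the walls are {\em locally finite} in $V_+$: on any compact subset of $V_+$, all the forms $\alpha_r$ are negative, with finitely many exceptions. Since $\alpha_r(v_0)<0$ for all $r$, the vector $v_0$ lies in the interior of $P\cap V_+$.

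\subsection{The domain}

Consider the $\Gamma$-invariant closed convex cone
$$
U=\{v\in V\mid e_i^*(\g v)\geq0\ \hbox{ for all } i\in I,\ \g\in\Gamma\},
$$
and let $\Omega$ be the image in $\PP(V)$ of its interior.

\begin{proposition}\label{domain}
The cone $U$ contains $P\cap V_+$, and $\Omega$ is a properly convex open set containing $[v_0]$. The action of $\Gamma$ on $\PP(V)$ is faithful, with discrete image.
\end{proposition}

\proof By (\ref{above}), $W$ sends $P\cap V_+$ into $V_+$. Since $\Lambda$ preserves $V_+$, we get $P\cap V_+\subset U$. Hence $v_0$ is interior to $U$.

Suppose that $v$ and $-v$ belong to $U$. Then $e_i^*(v)=0$ for all $i$. Moreover, for $i\in E_s$,
$$
0=e_i^*(\sigma_sv)=-(k+2)\,m_s^*(v).
$$
Thus $v=0$. So $U$ contains no line, and $\Omega$ is properly convex.

Let now $\g=wx$, with $w\in W$ and $x\in\Lambda$. We claim that $\g=1$ as soon as $[\g v_0]$ lies in a small enough neighbourhood of $[v_0]$. Indeed, since $\g v_0\in V_+$, this vector is then interior to $P$. If $w\neq1$, choose $r$ with $\ell(rw)<\ell(w)$. By Lemma \ref{tits}, applied to $rw$,
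$$
\alpha_r(\g v_0)=-\alpha_r\big(rw\,\delta(x)v_0\big)\geq0,
$$
which is impossible. Hence $w=1$. Finally $[\delta(x)v_0]$ is close to $[v_0]$ only for $x=0$. \qed

We now identify $\Gamma$ with its image, and write $\sigma_r$ and $\delta(x)$ for its generators. Being a discrete group of projective automorphisms of $\Omega$, it acts properly on $\Omega$.

\subsection{The convex hull of an orbit}

Let $C$ be the set of nonzero finite combinations, with nonnegative coefficients, of the vectors $\g v_0$. It is contained in the interior of $U$. Let $B$ be the convex cone generated by all the vectors $e_i$ and $b_r$. Since $\delta(x)v_0$ belongs to $P$ and is a positive combination of the $e_i$, we deduce from (\ref{above}) that
$$
C\subset B.
$$
Let $\xi=\sum_i e_i^*$. The product of the numbers $\theta^r_i$, for $i\in E_s$, equals $1$. Hence $\xi(b_r)\geq1$, and on $\overline B$ we have
\begin{equation}\label{coord}
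0\leq e_i^*\leq\xi,\qquad 0\leq m_s^*\leq\xi.
\end{equation}
We shall show that
$$
K=\{v\in\overline C\cap P\mid 1\leq e_i^*(v)\leq\la\ \hbox{ for all } i\in I\}
$$
gives a compact fundamental set. We proceed in three steps. The first one says that two walls which generate an infinite group do not meet in the relevant region.

\begin{proposition}\label{twowalls}
Let $r$ and $r'$ be distinct walls whose types are not opposite. Then $\alpha_r$ and $\alpha_{r'}$ have no common zero in $\overline B\cap V_+$.
\end{proposition}

\proof Put $\kappa=-\alpha_r(b_{r'})$ and $\kappa'=-\alpha_{r'}(b_r)$. By Proposition \ref{cartan}, $\kappa\kappa'>4$. We choose $\tau$ with $2/\kappa'<\tau<\kappa/2$, and set $\psi=\alpha_r+\tau\alpha_{r'}$. Then
$$
\psi(b_r)=2-\tau\kappa'<0,\qquad \psi(b_{r'})=2\tau-\kappa<0.
$$
Let $u$ be any other generator of $B$. By Proposition \ref{cartan} if $u=b_{r''}$, and by definition if $u=e_i$, we have $\alpha_{r'}(u)\leq0$ and $\alpha_r(u)\leq-\phi_r(u)/2$.

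Consequently, for $\e>0$ small enough, the inequality $\psi\leq-\e\,\phi_r$ holds on all generators of $B$, and hence on $\overline B$. As $\phi_r$ is positive on $V_+$, the form $\psi$ is negative on $\overline B\cap V_+$. \qed

\begin{proposition}\label{compact}
The set $K$ is compact and contained in the interior of $U$.
\end{proposition}

\proof The set $K$ is closed. On $K$ we have $m_s^*\geq0$ by (\ref{coord}), while $\alpha_s\leq0$ gives $(k+2)m_s^*\leq k\la$. So $K$ is compact.

Let $v\in K$ and let $J$ be the set of walls $r$ with $\alpha_r(v)=0$. By Proposition \ref{twowalls}, either $J$ has at most one element, or it consists of two walls of opposite types. The group $W_J$ generated by $J$ fixes $v$. It is a finite reflection group of order $1$, $2$ or $6$, and each of its orbits in $V$ meets the cone $\{\alpha_r\leq0\hbox{ for all } r\in J\}$.

By local finiteness, $v$ has a $W_J$-invariant neighbourhood in $V_+$ on which all the forms $\alpha_r$, $r\notin J$, are negative. Every point of this neighbourhood is sent into $P\cap V_+$ by an element of $W_J$. By Proposition \ref{domain}, the neighbourhood is contained in $U$. \qed

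\begin{proposition}\label{cover}
We have $[C]\subset\Gamma\cdot[K]$.
\end{proposition}

\proof Fix a norm on $V$. Since $U$ is closed and contains no line, there are a linear form $h$ and a constant $M$ such that $\|u\|\leq h(u)\leq M\|u\|$ on $U$.

Let $v\in C$. There is $\e>0$ such that $v\pm\e u\in U$ for all unit vectors $u$. For any $\g$ in $\Gamma$,
$$
2\e\|\g u\|\leq h\big(\g(v+\e u)\big)+h\big(\g(v-\e u)\big)=2h(\g v)\leq 2M\|\g v\|.
$$
Since $\g v\in B$, it follows from (\ref{coord}) that the operator norm of $\g$ is bounded by a constant multiple of $\xi(\g v)$. Now $\Gamma$ is discrete and its elements have determinant $\pm1$. Therefore $\g\mapsto\xi(\g v)$ is a proper positive function on $\Gamma$, and it has a minimum.

Let $v'=\g v$ realise this minimum. For every wall $r$,
$$
0\leq\xi(\sigma_rv')-\xi(v')=-\alpha_r(v')\,\xi(b_r).
$$
Thus $v'\in P$. The coordinates $e_i^*(v')$ are positive. After applying an element of $\delta(\Lambda)$ and a positive homothety, both of which preserve $P$ and $C$, they all lie in $[1,\la]$. \qed

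\subsection{Proof of Theorem \ref{theo:cocompact}}

Faithfulness and discreteness are part of Proposition \ref{domain}. Let $\cC$ be the closure of $[C]$ in $\Omega$. It is a nonempty invariant closed convex subset of $\Omega$. By Proposition \ref{compact}, $[K]$ is a compact subset of $\cC$. Since the action is proper, $\Gamma\cdot[K]$ is closed in $\Omega$. By Proposition \ref{cover}, it is equal to $\cC$. Hence $\Gamma$ is naively convex cocompact.

It remains to prove strong irreducibility. Let $F$ be a subspace of $V$ invariant under a subgroup $G$ of finite index, which we may take normal. The group $G$ contains $\delta(N\Lambda)$ for some $N\geq1$, and this subgroup acts on the basis vectors by distinct characters. So every $G$-invariant subspace is spanned by basis vectors. This applies to $F$ and to $\sigma_sF$.

Let $T_s$ be the set of the $k+1$ basis vectors which occur in $b_s$. The form $\alpha_s$ vanishes on none of them. Suppose that $\sigma_sF\neq F$. Then
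$$
F+\sigma_sF=F\oplus\RR b_s,\qquad F\cap\sigma_sF=F\cap\ker\alpha_s.
$$
Both spaces are spanned by basis vectors, so the first one contains $T_s$ and the second one contains no element of $T_s$. This is absurd, as their dimensions differ by $2$.

Hence $\sigma_sF=F$ for all $s$. So $b_s\in F$ or $F\subset\ker\alpha_s$, which means that $F$ contains all of $T_s$ or none of it. The sets $T_s$ meet pairwise and cover the basis. Thus $F=\{0\}$ or $F=V$. \qed

\section{Hexagons and CAT(0) spaces}\label{sec:hex}

We turn to the second half of Theorem \ref{intro:A}.

\begin{theorem}\label{theo:cat}
No subgroup of finite index of $\Gamma$ is CAT(0).
\end{theorem}

Let $a_i\in\Lambda$ be the class of the $i$-th basis vector of $\ZZ^I$, so that $\sum_i a_i=0$. For $s=(c,\e)$, we put $z_s=\sum_{i\in A_s}a_i$. Then
\begin{equation}\label{triangle}
z_s\in\Lambda_s,\qquad z_s+z_{\bar s}+a_c=0.
\end{equation}
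The proof compares the lengths of $z_s$ and $a_c$ in two ways. Proposition \ref{average} says that $z_s$ is long on average, and Proposition \ref{hexagon} says that it cannot be.

\subsection{An identity for Euclidean norms}

\begin{proposition}\label{average}
For every Euclidean norm on $\Lambda\otimes\RR$,
$$
\sum_{s\in S}\|z_s\|^2=k\sum_{c\in I}\|a_c\|^2.
$$
\end{proposition}

\proof For $s=(c,1)$, put $g_c=z_s-z_{\bar s}=\sum_i\chi(i-c)\,a_i$. By (\ref{triangle}) and the parallelogram law,
$$
\|z_s\|^2+\|z_{\bar s}\|^2=\frac12\big(\|a_c\|^2+\|g_c\|^2\big).
$$
By (\ref{jacob}),
$$
\sum_c\|g_c\|^2=p\sum_i\|a_i\|^2-\Big\|\sum_ia_i\Big\|^2=p\sum_i\|a_i\|^2.
$$
The result follows, since $k=(p+1)/2$. \qed

\subsection{The index of a loop}

\subsubsection{Definition}

Let $\Sigma$ be the following $2$-complex. Its vertices are the elements of $W$, and its edges are the pairs $\{w,w\sigma_r\}$. It has one hexagon for each coset $w\langle\sigma_r,\sigma_{r'}\rangle$, where $r$ and $r'$ have opposite types.

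Among any three walls, two generate an infinite group. So $\Sigma$ is the directed union of the Davis complexes of the groups generated by the finite subsets of $\cR$. The Davis complex of a finitely generated Coxeter group is contractible \cite[Ch.~8]{Da}. Since $\Sigma$ has dimension $2$, it follows that, with coefficients in $\ZZ/2\ZZ$, {\em every $1$-cycle of $\Sigma$ is the boundary of a unique finite $2$-chain}.

The group $\Gamma$ acts on $\Sigma$, and the set of vertices is $\Gamma/\delta(\Lambda)$. For $c\in I$ and $s=(c,1)$, let $W_c=\langle\sigma_s,\sigma_{\bar s}\rangle$ and let $H_c$ be the hexagon with set of vertices $W_c$. {\em The stabiliser of $H_c$ in $\Gamma$ is the finite group $W_c$.} Indeed, an element which preserves $H_c$ and fixes the vertex $1$ is of the form $\delta(x)$. It preserves the types of the edges, so that $x\in\Lambda_s\cap\Lambda_{\bar s}$, and $x=0$ by (\ref{trivial}).

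By a {\em loop} we mean a closed edge path in the Cayley graph of $\Gamma$ with respect to the finitely many generators $\sigma_s$ and $\delta(a_i)$, acting on the right. The projection of $\Gamma$ to $\Gamma/\delta(\Lambda)$ collapses the edges labelled $\delta(a_i)$, and sends the others to edges of $\Sigma$. Thus a loop $\eta$ projects to a $1$-cycle of $\Sigma$. Given a hexagon $H=\g H_c$, the {\em index}
$$
\iota_H(\eta)\in\ZZ/2\ZZ
$$
is the coefficient of $H$ in the $2$-chain bounded by this cycle. It depends additively on the $1$-cycle defined by $\eta$.

\begin{proposition}\label{finite}
For given $H$ and $n$, only finitely many loops $\eta$ of length at most $n$ satisfy $\iota_H(\eta)=1$.
\end{proposition}

\proof Write $\eta=\g\eta'$, where $\eta'$ starts at the identity. There are finitely many possibilities for $\eta'$. The condition says that $\g^{-1}H$ is one of the finitely many hexagons of the $2$-chain associated to $\eta'$. As $H$ has a finite stabiliser, this leaves finitely many possibilities for $\g$. \qed

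\subsubsection{Loops in convex sets}

\begin{proposition}\label{coning}
Let $f$ be a quasi-isometry from $\Gamma$ to a CAT(0) space $Y$, and let $H$ be as above. There is a constant $\rho$ with the following property. If $\iota_H(\eta)=1$, and if a convex subset $Z$ of $Y$ contains the images by $f$ of all the vertices of $\eta$, then
$$
d(f(1),Z)\leq\rho.
$$
\end{proposition}

\proof Let $g$ be a quasi-inverse of $f$. Let $\g_0,\ldots,\g_n=\g_0$ be the vertices of $\eta$. Choose a positive integer $M$ greater than all the distances $d(f(\g_0),f(\g_j))$. For $0\leq l\leq M$, let $y_{j,l}\in Z$ be the point at the fraction $l/M$ of the geodesic from $f(\g_0)$ to $f(\g_j)$. By convexity of the distance,
$$
d(y_{j,l},y_{j,l+1})\leq1,\qquad d(y_{j,l},y_{j+1,l})\leq d(f(\g_j),f(\g_{j+1})).
$$
Put $\g_{j,l}=g(y_{j,l})$ for $l<M$, and $\g_{j,M}=\g_j$. In this cylindrical grid, the word distance between neighbours is bounded by a constant which depends only on $f$ and $g$. We join neighbours by shortest edge paths, using the edges of $\eta$ in the row $l=M$. The row $l=0$ is constant.

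As a $1$-cycle, $\eta$ is then the sum of the loops given by the squares of the grid, and these loops have uniformly bounded length. One of them has index $1$. By Proposition \ref{finite}, it lies in a finite subset of $\Gamma$ which does not depend on $\eta$. The corresponding points $y_{j,l}$ are therefore at uniformly bounded distance from $f(1)$. \qed

\subsection{Cycles of six flats}

From now on, we suppose that a subgroup $G$ of finite index $N$ in $\Gamma$ acts properly and cocompactly by isometries on a proper CAT(0) space $Y$. We may assume that $G$ is normal. We choose a $G$-equivariant map $f$ from $\Gamma$ to $Y$. It is a quasi-isometry, by the \v Svarc--Milnor lemma.

The group $G$ acts by semisimple isometries \cite[II.6.10]{BH}. So, by the flat torus theorem \cite[II.7.1]{BH}, every free abelian subgroup of $G$ of finite rank acts as a lattice of translations on a Euclidean subspace of $Y$. We apply this to $\g\,\delta(N\Lambda)\,\g^{-1}$, for $\g$ in $\Gamma$. We obtain a Euclidean norm $\|\cdot\|_\g$ on $\Lambda\otimes\RR$ and a constant $D_\g$ such that
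\begin{equation}\label{flat}
\forall\, x,y\in\Lambda,\qquad
\Big|\,d\big(f(\g\delta(x)),f(\g\delta(y))\big)-\|x-y\|_\g\Big|\leq D_\g.
\end{equation}
The norm is determined by (\ref{flat}). Hence it depends only on the coset $G\g$.

\begin{proposition}\label{hexagon}
For every $\g$ in $\Gamma$ and every $s=(c,1)$,
$$
\sum_{w\in W_c}\Big(\|z_s\|^2_{\g w}+\|z_{\bar s}\|^2_{\g w}\Big)\leq18\sum_{w\in W_c}\|a_c\|^2_{\g w}.
$$
\end{proposition}

\proof Let $R$ be the largest of the twelve numbers $\|z_s\|_{\g w}$ and $\|z_{\bar s}\|_{\g w}$, and let
$$
L=\sum_{w\in W_c}\|a_c\|_{\g w}.
$$

{\em We first construct loops.} Let $n\geq1$. For each $w$ in $W_c$, consider the edge path with vertices
$$
\g w\,\delta(nz_s+ja_c),\qquad 0\leq j\leq n.
$$
By (\ref{triangle}), it goes from $\g w\,\delta(nz_s)$ to $\g w\,\delta(-nz_{\bar s})$. Since $\sigma_s$ commutes with $\delta(z_s)$, the paths associated to $w$ and $w\sigma_s$ have their initial points joined by an edge labelled $\sigma_s$. In the same way, the paths associated to $w$ and $w\sigma_{\bar s}$ have their final points joined by an edge labelled $\sigma_{\bar s}$.

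These six paths and six edges form a loop $\eta_n$. Its projection to $\Sigma$ is the boundary of the hexagon $H=\g H_c$. Thus $\iota_H(\eta_n)=1$ for all $n$.

{\em We now show that $2R\leq L$.} In what follows, $O(1)$ is bounded independently of $n$. Give the weight $\|a_c\|_{\g w}$ to each edge of the path associated to $w$, and the weight $0$ to the six other edges. The total weight of $\eta_n$ is $nL$. So any two vertices are joined by an arc of $\eta_n$ of weight at most $nL/2$. This arc consists of at most seven pieces of the six paths, and at most six other edges. By (\ref{flat}), the images by $f$ of the two vertices are at distance at most $nL/2+O(1)$.

By (\ref{flat}) again, and by the definition of $R$, one of the twelve end points of the paths has an image $y_n$ with
$$
d(f(1),y_n)\geq nR-O(1).
$$
The images of all the vertices of $\eta_n$ lie in a ball $Z_n$ with centre $y_n$ and radius $nL/2+O(1)$. Balls of $Y$ are convex. Therefore Proposition \ref{coning} gives
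$$
n\Big(R-\frac L2\Big)-O(1)\leq d(f(1),Z_n)\leq\rho.
$$
Letting $n$ go to infinity, we get $2R\leq L$.

Finally, by the Cauchy--Schwarz inequality, the left hand side in the statement is at most
$$
12R^2\leq3L^2\leq18\sum_{w\in W_c}\|a_c\|^2_{\g w}.
$$
\qed

\subsection{Proof of Theorem \ref{theo:cat}}

We add the inequalities of Proposition \ref{hexagon} over all $c$ in $I$ and all cosets $G\g$. For each of the six elements $w$ of $W_c$, the map $G\g\mapsto G\g w$ is a permutation of the finite set of cosets. After division by $6$, we get
$$
\sum_{G\g}\ \sum_{s\in S}\|z_s\|_\g^2\leq18\sum_{G\g}\ \sum_{c\in I}\|a_c\|_\g^2.
$$
The double sum on the right is positive. By Proposition \ref{average}, the left hand side is $k$ times this double sum. Hence $k\leq18$, whereas $k\geq19$. This contradiction proves Theorem \ref{theo:cat}, and with it Theorem \ref{intro:A}. \qed

\section{Appendix: the lemma of Tits and Vinberg}

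We prove Lemma \ref{tits} by the usual argument (see \cite{Vi} and \cite[App.~D]{Da}), which does not require $\cR$ to be finite. It is enough to show that, if $\ell(rw)>\ell(w)$, then $\alpha_r\circ w$ is a finite combination of the forms $\alpha_{r'}$ with nonnegative coefficients.

\medskip
\proof {\em We first treat the case where $w$ belongs to the group generated by $r$ and another wall $r'$.} We may multiply $\alpha_{r'}$ by a positive number and divide $b_{r'}$ by the same number. By Proposition \ref{cartan}, we can thus assume that
$$
\alpha_r(b_{r'})=\alpha_{r'}(b_r)=-\kappa,
$$
with $\kappa=1$ if the types are opposite, and $\kappa>2$ otherwise. Then
$$
\alpha_r\circ\sigma_{r'}=\alpha_r+\kappa\,\alpha_{r'},\qquad \alpha_{r'}\circ\sigma_{r'}=-\alpha_{r'},
$$
and symmetrically. The hypothesis means that $w$ is an alternating word $r'rr'\cdots$ of some length $n$, with $n\leq2$ if $\kappa=1$. By induction on $n$, the form $\alpha_r\circ w$ is a combination of $\alpha_r$ and $\alpha_{r'}$ whose coefficients are, in some order, $u_n$ and $u_{n+1}$, where
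$$
u_0=0,\qquad u_1=1,\qquad u_{j+1}=\kappa u_j-u_{j-1}.
$$
For $\kappa>2$ this sequence is increasing, and for $\kappa=1$ it begins with $0,1,1,0$. So the coefficients are nonnegative.

{\em We now argue by induction on $\ell(w)$.} If $w\neq1$, choose a wall $r'$ with $\ell(r'w)<\ell(w)$. Note that $r'\neq r$. Write $w=w_1w_2$, where $w_1\in\langle r,r'\rangle$ and $w_2$ is the shortest element of the coset $\langle r,r'\rangle w$. Then $\ell(w'w_2)=\ell(w')+\ell(w_2)$ for every $w'$ in $\langle r,r'\rangle$. In particular $\ell(rw_1)>\ell(w_1)$, $w_1\neq1$, and both $rw_2$ and $r'w_2$ are longer than $w_2$.

By the first case, $\alpha_r\circ w$ is a nonnegative combination of $\alpha_r\circ w_2$ and $\alpha_{r'}\circ w_2$. The induction hypothesis applies to each of these two forms. \qed

\end{document}
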